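\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{subroutine}[theorem]{Subroutine}
\DeclareMathOperator{\conv}{conv}

\title{Degree-Six Polyhedronizations\\ and Stacked Balls on Every Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every set of $n\ge4$ points in general position in $\mathbb R^3$ is the vertex set of a sphere-like polyhedron of maximum degree at most six. The previous bound, due to Barequet et al., was seven, and six is optimal for every set of more than twelve points. More generally, we prove that every $n$-vertex stacked $d$-ball can be embedded, in polynomial time, on every set of $n$ points in general position in $\mathbb R^d$. Any one boundary facet of the ball can be placed, in any order, on any facet of the convex hull, and stacked balls are the only triangulated balls with this property. This extends to all dimensions the theorem of Gritzmann, Mohar, Pach, and Pollack on drawing outerplanar graphs on given points. It also gives the optimal degree bound $2d$ in every dimension $d\ge3$, and an exponential lower bound on the number of polyhedronizations of every point set in general position in these dimensions.
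\end{abstract}

\section{Introduction}

If we must build a polyhedron with given points as its vertices, how many edges will have to meet at one vertex? In the plane there is nothing to ask, as every vertex of a polygon has two neighbors. In space, Gr\"unbaum~\cite{Gru} showed that any finite non-coplanar set has a \emph{polyhedronization}, a sphere-like polyhedron with exactly those points as vertices. Agarwal, Hurtado, Toussaint, and Trias~\cite{AHTT} gave several more constructions, and asked whether the degrees can be bounded by a constant. Barequet et al.~\cite{Bar} proved that, for points in general position, degree seven is always possible. Euler's formula rules out degree five for more than twelve points, leaving a gap between six and seven.

We close this gap: degree six is always possible. In fact, one can fix the combinatorial type of the polyhedron before seeing the points. Our main theorem is that every \emph{stacked ball}, a ball formed by gluing simplices together in the pattern of a tree, can be embedded on every general-position point set of the right size, in every dimension. The degree bound comes from one particular chain of tetrahedra, for which the construction is a simple gift-wrapping process. When the tree branches, we must also divide the unused points among the branches, in prescribed numbers, so that the branches cannot collide. We do this in two stages. A greedy elimination selects the next vertex, and a maximum-product assignment distributes the other points. The dual variables of the assignment supply the separating hyperplanes.

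In a final section we prove a converse. Our embeddings allow the position of one boundary facet to be prescribed on the convex hull, and points on the moment curve show that no other triangulated ball allows this. We do not determine which triangulated \emph{spheres} embed on all point sets, and we assume general position throughout.

\subsection{Related work}

Agarwal et al.~\cite{AHTT} call a polyhedron \emph{serpentine} if it has a tetrahedralization whose dual graph is a path. The degree-seven polyhedra of Barequet et al.~\cite{Bar} are serpentine, and are constructed in expected time $O(n\log^6n)$. Our degree-six polyhedra keep both properties. Their construction keeps the part already built outside the convex hull of the unused points. This invariant is familiar from non-crossing paths in the plane, such as the alternating paths of Abellanas et al.~\cite{Abe} and the visible-vertex paths of Eppstein~\cite{Epp}.

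The stacked balls of dimension two are the triangulated polygons. Gritzmann, Mohar, Pach, and Pollack~\cite{GMPP} proved that their graphs, and hence all outerplanar graphs, can be drawn without crossings on any general-position point set of the same size; Bose~\cite{Bos} gave a near-linear-time algorithm. We use the same recursive plan, placing one simplex on a hull facet and splitting the remaining points. In the plane one line through the new vertex performs the split. In higher dimensions there are $d$ parts, and each pair must be separated by a hyperplane through $d-1$ specified vertices. Our use of duality for this purpose is analogous to the way Aurenhammer, Hoffmann, and Aronov~\cite{AHA} obtain power diagrams with prescribed cell sizes from least-squares assignments.

Demaine and Schulz~\cite{DS} study a different embedding problem for stacked polytopes, in which the result must be convex but its vertices may be chosen freely from a grid.

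\section{Two embedding algorithms}

This section describes the gift-wrapping algorithm for a chain of simplices and the recursive algorithm for an arbitrary stacked ball. The geometric part of their analysis is in Section~\ref{sec:split}. The dimension $d\ge2$ is a constant, and running times count arithmetic operations and comparisons on real numbers. Points are in \emph{general position} if every $d+1$ or fewer of them are affinely independent. We write $F+v$ and $F-v$ for adding an element to a set and removing one from it.

\begin{definition}
In a pure $d$-dimensional simplicial complex, call the faces with $d+1$ vertices \emph{cells} and the faces with $d$ vertices \emph{walls}. A \emph{boundary wall} belongs to exactly one cell. The \emph{dual graph} joins two cells when they share a wall. A \emph{stacked ball} is a complex obtained from one cell by repeatedly adding a cell $W+v$, where $W$ is a boundary wall and $v$ is a new vertex. A stacked ball with $n$ vertices is a topological ball with $n-d$ cells.
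\end{definition}

\begin{definition}
Let $S\subset\mathbb R^d$ be finite and in general position. An \emph{embedding on $S$} of a complex of dimension at most $d$ is a bijection $\varphi$ from its vertices to $S$ such that
\[
\conv\varphi(\sigma)\cap\conv\varphi(\tau)=\conv\varphi(\sigma\cap\tau)
\]
for all faces $\sigma$ and $\tau$. A \emph{polyhedronization} of $S$ is the image of an embedding on $S$ of a triangulated $(d-1)$-sphere. A \emph{base} of $S$ is a set of $d$ points of $S$ whose hyperplane has all other points of $S$ strictly on one side.
\end{definition}

When $|S|>d$, the bases are the vertex sets of the convex hull facets. For $d=3$ our definition of polyhedronization is the usual one, since general position forces every face to be a triangle. We need two standard facts about stacked balls.

\begin{observation}\label{obs:boundary}
For $d\ge3$, every vertex and edge of a stacked ball belongs to a boundary wall, and the cells are exactly the $(d+1)$-cliques of its graph. In particular, the boundary of a stacked ball embedded on $S$ is a polyhedronization of $S$ with the same graph.
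\end{observation}

\begin{proof}
Both claims hold for one cell. Adding $W+v$ replaces the boundary wall $W$ by the walls $W-w+v$ for $w\in W$, which cover all vertices and edges of the new cell. Since $v$ has only $d$ neighbors, $W+v$ is the only new $(d+1)$-clique.
\end{proof}

\begin{observation}\label{obs:tree}
A pure $d$-dimensional complex is a stacked ball if and only if each wall belongs to at most two cells, the dual graph is a tree, and the cells containing each vertex form a subtree.
\end{observation}

\begin{proof}
Adding a cell $W+v$ preserves the three conditions. Conversely, suppose they hold. Root the tree and list the cells with parents before children. Each cell after the first is $W+v$, where $W$ is shared with its parent and with no other cell. The tree path from $W+v$ to any earlier cell passes through the parent, which does not contain $v$. Therefore $v$ is new.
\end{proof}

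Both algorithms compare points by their angles around the $(d-2)$-dimensional faces of a base. The following ratios encode these angles.

\begin{definition}
Let $A=\{a_1,\dots,a_d\}$ be a base of $S$, with $|S|>d$. Choose an affine function $h$ that is zero on $A$ and positive on $S\setminus A$. Choose affine functions $g_1,\dots,g_d$ with $g_i(a_i)=1$ and $g_i(a_j)=0$ for $j\ne i$. The \emph{$i$th score} of a point $q\in S\setminus A$ is
\[
s_i(q)=g_i(q)/h(q).
\]
\end{definition}

If the hyperplane of $A$ is rotated about $A-a_i$, away from $a_i$ and into the convex hull, it meets the points of $S\setminus A$ in decreasing order of $s_i$.

Define the \emph{helix} $H_n^d$ to be the stacked ball with vertices $1,\dots,n$ and cells $\{i,i+1,\dots,i+d\}$ for $1\le i\le n-d$. For $d=3$ it has the combinatorial structure of the Boerdijk--Coxeter helix. Its dual graph is a path. Two vertices are adjacent only if they differ by at most $d$, so all degrees are at most $2d$.

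\begin{algorithm}[embedding a helix]\label{alg:helix}
Given a set $S$ of $n>d$ points:
\begin{itemize}
\item Let $p_1,\dots,p_d$ be the vertices of any facet of the convex hull of $S$, and let $U$ be the set of the other points.
\item For $i=1,\dots,n-d$, compute scores for $U$ with respect to $(a_1,\dots,a_d)=(p_i,\dots,p_{i+d-1})$. Let $p_{i+d}$ be the point of $U$ with the largest first score, and remove it from $U$.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:helix}
For every set $S$ of $n>d$ points in general position in $\mathbb R^d$, Algorithm~\ref{alg:helix} finds an embedding $i\mapsto p_i$ of $H_n^d$ on $S$ in time $O(n^2)$. In particular, every set of $n\ge4$ points in general position in $\mathbb R^3$ has a serpentine polyhedronization of maximum degree at most six. It can be found in expected time $O(n\log^6n)$.
\end{theorem}

\begin{proof}
This is the case of Algorithm~\ref{alg:stacked}, below, in which every split has $m_2=\dots=m_d=0$. Its correctness follows from Theorem~\ref{thm:main}. An initial facet can be found in linear time by gift wrapping, and each later step takes linear time.

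For $d=3$, store $U$ in Chan's dynamic convex hull structure~\cite{Cha}. It supports updates in $O(\log^6n)$ expected amortized time, and finds the tangent planes through a line disjoint from the hull in $O(\log^2n)$ time. The line $p_{i+1}p_{i+2}$ is disjoint from $\conv U$, because $h$ vanishes on the line and is positive on $U$. Each step is therefore one query and one deletion.
\end{proof}

For a general stacked ball $K$, fix a boundary wall $F=\{f_1,\dots,f_d\}$. Let $F+v$ be the cell containing it, and let $F_i=F-f_i+v$. Define the \emph{branch} $K_i$ to consist of the cells reached from $F+v$ through $F_i$ in the dual tree, together with their faces. If there are no such cells, let $K_i$ consist of $F_i$ and its faces. By Observation~\ref{obs:tree}, a branch with at least one cell is a stacked ball having $F_i$ as a boundary wall, and a vertex of $K_i$ outside $F_i$ belongs to no cell outside $K_i$. If $K_i$ has $m_i$ cells, it has $m_i$ vertices outside $F_i$, and $m_1+\dots+m_d=n-d-1$.

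\begin{subroutine}[splitting a point set]\label{sub:split}
Given a set $S$, a base $A=\{a_1,\dots,a_d\}$, and non-negative integers $m_1,\dots,m_d$ with sum $|S|-d-1$:
\begin{itemize}
\item Start with the points of $S\setminus A$. For $i=1,\dots,d$, eliminate the $m_i$ remaining points with the smallest $i$th scores. Call the one surviving point $p$ the \emph{apex}.
\item Let $\beta_i$ be the affine function that is $1$ at $a_i$ and $0$ on $A_i=A-a_i+p$. Call a partition $(S_1,\dots,S_d)$ of $S\setminus(A+p)$ \emph{feasible} if, for each $i$, $|S_i|=m_i$ and $\beta_i$ is negative on $S_i$.
\item Return $p$ and a feasible partition that maximizes
\[
\prod_{i=1}^d\ \prod_{q\in S_i}|\beta_i(q)|.
\]
\end{itemize}
\end{subroutine}

\begin{algorithm}[embedding a stacked ball]\label{alg:stacked}
Given $K$, $F$, and $S$, with each $f_i$ already mapped to the point $a_i$ of a base of $S$:
\begin{itemize}
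\item If $K$ has no cells, stop.
\item Apply Subroutine~\ref{sub:split}, with $m_i$ the number of cells of the branch $K_i$, and map $v$ to the apex.
\item For each $i$, recursively embed $K_i$ on $A_i\cup S_i$, extending the map from $F_i$ to $A_i$.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $K$ be a stacked $d$-ball with $n$ vertices, and let $S$ be a set of $n$ points in general position in $\mathbb R^d$. Every bijection from a boundary wall of $K$ to a base of $S$ extends to an embedding of $K$ on $S$. Algorithm~\ref{alg:stacked} finds such an extension in time $O(n^4)$.
\end{theorem}

\begin{proof}
Correctness is Lemma~\ref{lem:correct}, in the next section. The algorithm performs $n-d$ splits. The last step of each is an assignment problem, in which points are matched to $m_i$ copies of each index $i$. The Hungarian method solves it in $O(n^3)$ operations, with multiplication and division in place of addition and subtraction. This dominates the other steps.
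\end{proof}

\section{Splitting a point set}\label{sec:split}

We use the notation of Subroutine~\ref{sub:split} throughout this section. We must show that a feasible partition exists, and that the subproblems produced by an optimal one meet only where their branches are required to meet.

\subsection{Choosing the apex}

The scores tell us which points lie beyond each wall of the new simplex, for all choices of apex at once.

\begin{lemma}\label{lem:feasible}
For each $i$, the points of $S\setminus A$ have distinct $i$th scores. For the apex chosen by Subroutine~\ref{sub:split}, a feasible partition exists.
\end{lemma}

\begin{proof}
For any choice of $p\in S\setminus A$, the affine function $g_i-s_i(p)h$ is $1$ at $a_i$ and $0$ on $A-a_i+p$. It therefore equals $\beta_i$. Thus, for $q\in S\setminus(A+p)$,
\begin{equation}\label{eq:score}
\beta_i(q)=h(q)\bigl(s_i(q)-s_i(p)\bigr).
\end{equation}
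The left side is nonzero by general position, so the scores are distinct.

Now let $p$ be the survivor of the elimination, and let $T_i$ be the set of $m_i$ points eliminated in round $i$. As $p$ was available in that round, $s_i(q)<s_i(p)$ for all $q\in T_i$. By \eqref{eq:score}, $(T_1,\dots,T_d)$ is feasible.
\end{proof}

The partition in this proof cannot be used directly, even in the plane. Take $a_1=(1,0)$ and $a_2=(0,1)$, with $m_1=m_2=1$, and let the other points be $p=(0,0)$, $q=(-4,-6)$, and $r=(-\frac12,-\frac14)$. The elimination gives $T_1=\{q\}$ and $T_2=\{r\}$, but $r$ is inside triangle $a_2pq$. Maximizing the product exchanges $q$ and $r$.

\subsection{Separating the parts}

From now on, $(S_1,\dots,S_d)$ is the partition returned by the subroutine. The next lemma is assignment duality in multiplicative form.

\begin{lemma}\label{lem:weights}
There are positive numbers $\lambda_1,\dots,\lambda_d$ such that
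\[
\lambda_i\beta_i(q)\le\lambda_j\beta_j(q)\qquad\text{for all $i$, all $j$, and all $q\in S_i$.}
\]
\end{lemma}

\begin{proof}
Form a directed multigraph on $\{1,\dots,d\}$. For each $q\in S_i$ and each $j\ne i$ with $\beta_j(q)<0$, include an arc from $i$ to $j$, labeled $q$, of length
\[
\log|\beta_i(q)|-\log|\beta_j(q)|.
\]
The arcs of a simple directed cycle have distinct labels. Moving each label from the part at the tail of its arc to the part at the head gives another feasible partition, and subtracts the length of the cycle from the logarithm of the product. By optimality, no cycle has negative length.

Let $y_j$ be the minimum length of a walk ending at $j$, allowing any starting vertex and allowing the empty walk. This minimum exists, and $y_j\le y_i+\ell$ for every arc of length $\ell$ from $i$ to $j$. Put $\lambda_j=e^{y_j}$. If $q\in S_i$ and $\beta_j(q)<0$, we obtain $\lambda_j|\beta_j(q)|\le\lambda_i|\beta_i(q)|$, which is the stated inequality. If $\beta_j(q)\ge0$, the inequality holds because its left side is negative.
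\end{proof}

\begin{lemma}\label{lem:separate}
Let $\Delta=\conv(A+p)$ and $P_i=\conv(A_i\cup S_i)$. Then $A_i$ is a base of $A_i\cup S_i$, and
\[
P_i\cap\Delta=\conv A_i,\qquad P_i\cap P_j=\conv(A_i\cap A_j)\quad\text{for }i\ne j.
\]
\end{lemma}

\begin{proof}
The function $\beta_i$ is zero on $A_i$, negative on $S_i$, and non-negative on $\Delta$. This proves the first two claims.

For the third, let $\psi=\lambda_j\beta_j-\lambda_i\beta_i$, with the weights of Lemma~\ref{lem:weights}, and let $R=A_i\cap A_j$. We have $A_i=R+a_j$ and $A_j=R+a_i$. The function $\psi$ is zero on $R$, positive at $a_j$, and negative at $a_i$, so its zero set is a hyperplane $H$. By Lemma~\ref{lem:weights}, it is non-negative on $S_i$ and non-positive on $S_j$. Hence $P_i$ and $P_j$ lie in opposite closed halfspaces of $H$, and
\[
P_i\cap H=\conv\bigl(R\cup(S_i\cap H)\bigr),\qquad
P_j\cap H=\conv\bigl(R\cup(S_j\cap H)\bigr).
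\]
Since $H$ contains the $d-1$ points of $R$, general position allows it at most one other point of $S$. Thus at least one of the disjoint sets $S_i\cap H$ and $S_j\cap H$ is empty. It follows that $P_i\cap P_j\subseteq\conv R$, and the reverse inclusion is immediate.
\end{proof}

\subsection{Assembling the parts}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:stacked} produces an embedding of $K$ on $S$.
\end{lemma}

\begin{proof}
We use induction on the number of cells, the case of a single wall being trivial. By Lemmas~\ref{lem:feasible} and~\ref{lem:separate}, the split succeeds and each recursive call receives a base and the correct number of points. So each $K_i$ is embedded within $P_i$. The maps agree on shared vertices, and together form a bijection onto $S$. We identify vertices with their images.

Regard $K$ as the union of $d+1$ embedded pieces: the branches, and the cell $A+p$ with its faces. It remains to consider faces $\sigma$ and $\tau$ from different pieces. By Lemma~\ref{lem:separate}, the convex hulls of these two pieces intersect in $\conv G$, where $G$ is a face of both pieces, either $A_i$ or $A_i\cap A_j$. Therefore
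\begin{align*}
\conv\sigma\cap\conv\tau
&=(\conv\sigma\cap\conv G)\cap(\conv\tau\cap\conv G)\\
&=\conv(\sigma\cap G)\cap\conv(\tau\cap G)\\
&=\conv(\sigma\cap\tau\cap G).
\end{align*}
The second equality holds because each piece is embedded, and the third because $G$ is affinely independent. Finally $\sigma\cap\tau\subseteq G$, as the two pieces share no vertices outside $G$.
\end{proof}

\section{Degrees and numbers of polyhedronizations}

In this section $d\ge3$, and $S$ is any set of $n>d$ points in general position in $\mathbb R^d$. By Theorem~\ref{thm:main} and Observation~\ref{obs:boundary}, we can design a polyhedronization of $S$ by designing an abstract stacked ball.

\subsection{Optimal degree}

The helix has the least possible maximum degree on every sufficiently large input.

\begin{theorem}
If $n>d(d+1)$, the smallest maximum degree of a polyhedronization of $S$ is exactly $2d$. In particular, it is exactly six when $d=3$ and $n>12$.
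\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:helix}. Every triangulated $(d-1)$-sphere with $n$ vertices has at least $dn-\binom{d+1}{2}$ edges. For $d=3$ this follows from Euler's formula, and in general it is Barnette's lower bound theorem~\cite{Barn,Kal}. The average degree is therefore at least $2d-d(d+1)/n$, which exceeds $2d-1$.
\end{proof}

\subsection{Small diameter}

The graph of the helix has linear diameter. Branching reduces the diameter to logarithmic, the least order of growth that bounded degree permits.

\begin{corollary}
The set $S$ has a polyhedronization whose graph has maximum degree at most $4d$ and diameter $O(\log n)$.
\end{corollary}

\begin{proof}
We build a stacked ball with $m$ cells on a starting wall $W$ out of \emph{blocks}. The first block is a helix with $\min(m,d+1)$ cells whose first $d$ vertices form $W$. If $m>d+1$, divide the remaining $m-d-1$ cells as evenly as possible into two groups, and recurse on two distinct boundary walls of the last cell of the block. This last cell contains no vertex of $W$.

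A vertex has at most $2d$ neighbors in the block where it first appears. It belongs to at most two more blocks, as part of their starting walls, and gains at most $d$ neighbors in each. The blocks have bounded size and form a tree of depth $O(\log m)$. Take $m=n-d$ and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Counting}

Planar points in convex position are the vertices of just one simple polygon. No general-position set in a higher dimension behaves in this way.

\begin{corollary}
With $m=n-d$, the number of polyhedronizations of $S$ is at least
\[
\frac{1}{(d-1)m+1}\binom{dm}{m}.
\]
For $d=3$ this is $\Omega\bigl((27/4)^n/n^{3/2}\bigr)$.
\end{corollary}

\begin{proof}
This Fuss--Catalan number counts the rooted trees with $m$ nodes in which each node has $d$ numbered positions for children. Each tree describes a stacked ball on an ordered boundary wall $F=(f_1,\dots,f_d)$. The root is the cell $F+v$, and its $i$th subtree describes the branch on $F_i$, ordered by substituting $v$ for $f_i$. Embed all these balls on $S$, with $F$ mapped to the same ordered base. By Observation~\ref{obs:boundary}, the boundary of an embedded ball determines its cells. The cells and the ordered base determine the tree, so different trees give different polyhedronizations. The estimate for $d=3$ follows from Stirling's formula.
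\end{proof}

\section{Non-stacked balls}

In the plane, points in convex position show that a triangulated disk with an interior vertex cannot be embedded on all point sets. The moment curve plays the same role for Theorem~\ref{thm:main}. Call a face of a triangulated ball \emph{interior} if it is not contained in a boundary wall. The following fact is known (see, for example,~\cite{DM}); we include its short proof.

\begin{lemma}\label{lem:interior}
A triangulated $d$-ball with no interior face of at most $d-1$ vertices is stacked.
\end{lemma}

\begin{proof}
As in any connected triangulated manifold, each wall belongs to at most two cells, the dual graph is connected, and the cells containing any one vertex induce a connected subgraph. By hypothesis, the boundary of each interior wall $W$ lies in the boundary of the ball, so $W$ is a relative cycle. A simple cycle in the dual graph that used $W$ would give a closed curve in the interior of the ball crossing $W$ exactly once. But the ball is contractible, so every such curve has even intersection number with $W$. The dual graph is therefore a tree, and Observation~\ref{obs:tree} applies.
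\end{proof}

\begin{theorem}
For a triangulated $d$-ball $K$ with $n$ vertices, the following are equivalent.
\begin{enumerate}
\item $K$ is stacked.
\item For every set $S$ of $n$ points in general position in $\mathbb R^d$, every bijection from a boundary wall of $K$ to a base of $S$ extends to an embedding of $K$ on $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement implies the second by Theorem~\ref{thm:main}. For the converse, let $S$ consist of the points $x_t=(t,t^2,\dots,t^d)$ for $t=1,\dots,n$, which are in general position, and let $X=\{x_1,\dots,x_{d-2}\}$. For each integer $j$ with $d-1\le j<n$, the degree-$d$ polynomial
\[
(t-j)(t-j-1)\prod_{k=1}^{d-2}(t-k)
\]
is non-negative on $\{1,\dots,n\}$. Viewed as an affine function of $x_t$, it shows that $X+x_j+x_{j+1}$ is a base. Thus, for every $x\in S$, the simplex $\conv(X+x)$ lies in the boundary of $\conv S$.

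Suppose that $K$ is not stacked. By Lemma~\ref{lem:interior}, a smallest interior face $G$ has between $1$ and $d-1$ vertices. Choose $y\in G$. By minimality, $G-y$ is contained in a boundary wall $F$. Map $F$ bijectively to the base $\{x_1,\dots,x_d\}$ so that $G-y$ goes into $X$. Any extension of this map places $G$ in the boundary of $\conv S$. However, by invariance of domain, an embedding takes the relative interior of $G$ into the interior of the embedded ball, and hence into the interior of $\conv S$. So no extension is an embedding.
\end{proof}

For $d=3$ the prescribed wall cannot be omitted from this characterization. The ball formed by three tetrahedra around a common edge is not stacked, but it embeds on any five points in general position. If they are in convex position, use the interior diagonal of their hull as the common edge. Otherwise, use any edge at the interior point.

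\section{Conclusions}

We have shown that every stacked ball embeds on every general-position point set of the same size, and deduced that the optimal degree of a polyhedronization is six in three dimensions and $2d$ in dimension $d\ge3$. It remains to determine whether every triangulated $2$-sphere, stacked or not, embeds on every such set in $\mathbb R^3$. We also do not know whether a degree-six polyhedronization can be found in $O(n\log n)$ time, or whether arbitrary stacked balls can be embedded in near-linear time, as they can in the plane.

\end{document}
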